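\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Lions' problem for degenerate evolution equations]
{Lions' problem for $p$-Laplace and double-phase evolution equations:
sharp time regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous Dirichlet problem for the equation
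\[
u_t-\dv \A(z,\nabla u)=f(z),\qquad z=(x,t)\in Q_T=\Omega\times(0,T),
\]
in an arbitrary bounded open set $\Omega$. The flux has $p$-Laplace, variable exponent or double-phase structure. It is merely measurable in $x$, need not have a potential, and has a relative modulus of continuity $\omega$ in $t$. We ask for which $\omega$ the inclusion $f\in L^\sigma(Q_T)$ implies $u_t\in L^\sigma(Q_T)$. For linear equations and $\sigma=2$ this is the maximal regularity problem of J.-L.~Lions. We prove the following.
\begin{itemize}
\item For $1<\sigma\le2$ the implication holds for all such fluxes if and only if
\[
\int_0^1\left(\frac{\omega(h)}{h}\right)^2dh<\infty .
\]
\item For $\sigma>2$ it holds if $\int_0^1(\omega(h)/h)^\sigma dh<\infty$. The critical H\"older exponent is $1-\frac1\sigma$: the implication is true above this value and false below it, already for linear equations.
\item If the gradient of the solution is sufficiently integrable, the critical exponent is $\frac12$ for every $\sigma\ge 2$, and the phases and the exponents of a double-phase flux may move in time.
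\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{eq:main}
\begin{split}
&u_t-\dv\A(z,\nabla u)=f(z)\quad\text{in } Q_T=\Omega\times(0,T),\\
&u=0\ \text{on }\partial\Omega\times(0,T),\qquad u(x,0)=u_0(x)\ \text{in }\Omega,
\end{split}
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded open set and $z=(x,t)$. The model flux is
\begin{equation}\label{eq:model}
\A(z,\xi)=\F(z,|\xi|)\xi,\qquad \F(z,\tau)=a(z)\tau^{p(z)-2}+b(z)\tau^{q(z)-2}.
\end{equation}
Here $a,b,p,q$ are measurable, $a$ and $b$ are nonnegative and bounded, $\inf(a+b)>0$, and $p,q$ take values in $[p_1,p_2]$, where $1<p_1\le2\le p_2<\infty$.

More generally, let $\F(z,\tau)>0$ be measurable in $z$, with $\F(z,1)$ bounded and bounded away from zero. We assume that
\begin{equation}\label{eq:F}
\tau^{2-p_1}\F(z,\tau)\ \text{is nondecreasing and}\ \tau^{2-p_2}\F(z,\tau)\ \text{is nonincreasing in }\tau>0 .
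\end{equation}
The flux is a Carath\'eodory function such that, for some $L\ge1$,
\begin{equation}\label{eq:A}
\begin{split}
&(\A(z,\xi)-\A(z,\xi'))\cdot(\xi-\xi')\ge L^{-1}\F(z,|\xi|+|\xi'|)\,|\xi-\xi'|^2,\\
&|\A(z,\xi)-\A(z,\xi')|\le L\,\F(z,|\xi|+|\xi'|)\,|\xi-\xi'|,\qquad \A(z,0)=0 .
\end{split}
\end{equation}
These conditions hold for \eqref{eq:model}, with no restriction on the gap between $p$ and $q$. They also hold for linear uniformly parabolic operators with real, possibly nonsymmetric, coefficients.

By a \emph{modulus} we mean a function $\omega:(0,\infty)\to(0,\infty)$ such that, for some $\kappa\in(0,\frac12]$,
\begin{equation}\label{eq:modulus}
h^{-\kappa}\omega(h)\ \text{is nondecreasing and}\ h^{\kappa-1}\omega(h)\ \text{is nonincreasing}.
\end{equation}
Examples are $Kh^\alpha$ with $0<\alpha<1$ and its logarithmic perturbations. The dependence of the flux on time is measured by the condition
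\begin{equation}\label{eq:time}
|\A(x,t',\xi)-\A(x,t,\xi)|\le\omega(|t'-t|)\,|\A(x,t,\xi)|,\qquad x\in\Omega,\quad t,t'\in[0,T],\quad \xi\in\R^N .
\end{equation}
For the flux $a(x,t)|\xi|^{p-2}\xi$ this amounts to a modulus of continuity of $a$ in $t$. The flux \eqref{eq:model} satisfies \eqref{eq:time} if $p,q$ depend only on $x$ and the relative increments of $a$ and $b$ in $t$ are bounded by $\omega$.

We are concerned with two questions.
\begin{itemize}
\item \textit{How much regularity in time must the coefficients have in order that the weak solution be strong, that is, $u_t\in L^2(Q_T)$?}
\item \textit{How much is needed in order that $u_t$ and $\dv\A(z,\nabla u)$ be as integrable as $f\in L^\sigma(Q_T)$?}
\end{itemize}
The second property is called maximal $L^\sigma$-regularity. It turns almost every time slice of \eqref{eq:main} into an elliptic problem with the right-hand side in $L^\sigma(\Omega)$. The earlier results fall into four groups.

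\textbf{(a) Linear equations, $\sigma=2$.} The first question goes back to J.-L.~Lions \cite{Lions61}. Ouhabaz and Spina \cite{OS} showed that H\"older continuity of order $\alpha>\frac12$ is sufficient. Haak and Ouhabaz \cite{HO} weakened this to $\int_0^1\omega(h)h^{-3/2}dh<\infty$, and Dier and Zacher \cite{DZ} treated fractional Sobolev regularity. For operators in divergence form, Auscher and Egert \cite{AE} require half a time derivative in $BMO$, which covers the case $\int_0^1\omega^2(h)h^{-2}dh<\infty$. Fackler \cite{F1} constructed $C^{1/2}$ counterexamples among abstract forms. Counterexamples in divergence form are given in \cite{BMV}.

\textbf{(b) Linear equations, $\sigma\ne2$.} The results with about half a time derivative that are known to us assume regularity of the coefficients in $x$ as well: vanishing mean oscillation in \cite{F2}, H\"older or fractional Sobolev regularity in \cite{BG}.

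\textbf{(c) Gradient flows and the $p$-Laplace equation.} For an autonomous potential flux, maximal $L^2$-regularity is due to Brezis \cite{Brezis}. Its classical extensions to time-dependent potentials \cite{Kenmochi,Yamada} differentiate the energy along the solution, and so need absolute continuity or bounded variation in $t$. For the $p$-Laplace equation, Cianchi and Maz'ya \cite{CM} proved that $f\in L^2(Q_T)$ also puts the flux into $L^2(0,T;W^{1,2}(\Omega))$ in convex or sufficiently regular domains. Fractional differentiability of $u_t$ is studied in \cite{FS}, and its local boundedness for $f=0$, $p>2$ is proven in \cite{LLYZ}.

\textbf{(d) Double-phase equations with irregular coefficients.} Our starting point is the work of Arora and Shmarev \cite{AS1}, continued in \cite{AS2}. They consider \eqref{eq:model} in a smooth domain, with $f\in L^\sigma(Q_T)$, $\sigma>2$, Lipschitz exponents satisfying $|p-q|<\frac2{N+2}$, and $a,b\in W^{1,d}(Q_T)$ for large $d$. They obtain strong solutions, global integrability of the gradient and second-order estimates. The time derivative is shown to lie in $L^2(Q_T)$, whatever the value of $\sigma$.

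The linear theory rests on representation formulas or on the Fourier transform in $t$, while the nonlinear theory uses a full time derivative of the coefficients. We give a method that needs neither. It answers the first question by a necessary and sufficient condition on $\omega$, the same for all exponents of nonlinearity. For the second question it yields the critical H\"older exponent $\max\{\frac12,1-\frac1\sigma\}$. We are not aware of an earlier determination of this exponent for $\sigma\neq2$ and coefficients measurable in $x$, even for linear equations.

\section{Main results}
\subsection{The function spaces}
Let $\F$ satisfy \eqref{eq:F} and set $\varphi(x,\tau)=\int_0^\tau\F(x,0,r)r\,dr$. Both $\varphi$ and its conjugate $\varphi^*$ are doubling, so the Musielak--Orlicz spaces $L^\varphi$ and $L^{\varphi^*}$ are reflexive, separable and dual to each other. We denote by $\mathbb V$ the completion of $C_0^\infty(\Omega)$ in the norm $\|v\|_2+\|\nabla v\|_\varphi$. For a bounded interval $I$, the space $\mathbb W(\Omega\times I)$ is the completion of $C_0^\infty(\Omega\times I)$ in the corresponding space-time norm. Under \eqref{eq:A} and \eqref{eq:time}, $\F(x,t,\cdot)$ is comparable to $\F(x,0,\cdot)$. Hence $\A(z,\nabla u)\in L^{\varphi^*}(Q_T)$ for $u\in\mathbb W(Q_T)$.

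For $\sigma\ge2$ the initial data are measured by
\[
[u_0]_\sigma=\|u_0\|_{\sigma,\Omega}+\inf\left\{\|v_t\|_{\sigma,Q_1}+\|\dv\A(x,0,\nabla v)\|_{\sigma,Q_1}:\ v\in\mathbb W(Q_1),\ v(\cdot,0)=u_0\right\}.
\]
This quantity involves only the flux at $t=0$. If $u_0\in\mathbb V$, the choice $v=u_0$ gives $[u_0]_\sigma\le\|u_0\|_{\sigma,\Omega}+\|\dv\A(x,0,\nabla u_0)\|_{\sigma,\Omega}$. For a potential flux such as \eqref{eq:model}, $[u_0]_2<\infty$ for every $u_0\in\mathbb V$ by \cite[Th\'eor\`eme 3.6]{Brezis}.

\subsection{The main results}
\begin{definition}
Let $f\in L^2(Q_T)$ and $u_0\in L^2(\Omega)$. A weak solution of \eqref{eq:main} is a function $u\in C([0,T];L^2(\Omega))\cap\mathbb W(Q_T)$ which takes the initial value $u_0$ and satisfies the equation in the sense of distributions. For $f\in L^1(Q_T)$, the solution is the limit in $C([0,T];L^1(\Omega))$ of the weak solutions with free terms $f_n\in L^2(Q_T)$, $f_n\to f$ in $L^1(Q_T)$.
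\end{definition}
The solution exists and is unique; see Appendix \ref{sec:aux}.

\begin{theorem}\label{th:1}
Let $1<\sigma<\infty$ and $\bar\sigma=\max\{\sigma,2\}$. Assume \eqref{eq:F}--\eqref{eq:time} and
\begin{equation}\label{eq:Dini}
\int_0^1\left(\frac{\omega(h)}h\right)^{\bar\sigma}dh<\infty .
\end{equation}
If $f\in L^\sigma(Q_T)$ and $[u_0]_{\bar\sigma}<\infty$, then the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:MR}
\|u_t\|_{\sigma,Q_T}\le C\left(\|f\|_{\sigma,Q_T}+[u_0]_{\bar\sigma}\right).
\end{equation}
The constant depends only on $\sigma,p_1,p_2,L,\omega,T$, and also on $|\Omega|$ when $\sigma<2$ and $u_0\ne0$. If \eqref{eq:Dini} holds with $\bar\sigma=2$, $u_0=0$ and $f\in L^2(Q_T)$, then moreover
\begin{equation}\label{eq:weak}
\lambda\,|\{z\in Q_T:|u_t|>\lambda\}|\le C\|f\|_{1,Q_T}\qquad\text{for all }\lambda>0 .
\end{equation}
\end{theorem}

For $\omega(h)=Kh^\alpha$, condition \eqref{eq:Dini} reads $\alpha>\max\{\frac12,1-\frac1\sigma\}$. Neither of these two numbers can be lowered.

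\begin{theorem}\label{th:2}
Let $\Omega\subset\R^N$ be any bounded open set, $T>0$ and $u_0=0$.
\begin{itemize}
\item[(i)] Let $1<p<\infty$, and let $\omega$ be a modulus with $\int_0^1\omega^2(h)h^{-2}dh=\infty$. There are a continuous $a:Q_T\to[\frac12,2]$ and $f\in L^\infty(Q_T)$ such that $\A=a(z)|\xi|^{p-2}\xi$ satisfies \eqref{eq:time}, the weak solution has bounded gradient, and $u_t\notin L^1(Q_T)$.
\item[(ii)] Let $N\ge2$, $\sigma>2$ and $0<\alpha<1-\frac1\sigma$. There are a function $a$, bounded and bounded away from zero, and $f\in L^\sigma(Q_T)$ such that $\A=a(z)\xi$ satisfies \eqref{eq:time} with $\omega(h)=Kh^\alpha$, and $u_t\notin L^\sigma(Q_T)$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:time} keeps the energy space fixed in time. The next theorem allows the zero sets of $a,b$ and the exponents $p,q$ to move. It also shows that the loss in Theorem \ref{th:2}(ii) is caused by low integrability of the gradient.

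\begin{theorem}\label{th:3}
Let $\A$ be given by \eqref{eq:model} with $|p-q|\le1$. Assume that $a,b,p,q$ have, uniformly in $x$, a modulus of continuity $\omega$ in $t$ with $\int_0^1\omega^2(h)h^{-2}dh<\infty$. Let
\[
2\le\sigma<\infty,\qquad m=\frac{\sigma p_2(2p_2+1)}{2(p_1-1)},\qquad f\in L^\sigma(Q_T),
\]
and let $u_0\in W^{1,m}_0(\Omega)$ satisfy $\dv\A(x,0,\nabla u_0)\in L^\sigma(\Omega)$. If $u\in C([0,T];L^2(\Omega))\cap L^m(0,T;W^{1,m}_0(\Omega))$ solves \eqref{eq:main} in the sense of distributions, then $u_t\in L^\sigma(Q_{T'})$ for every $T'<T$.
\end{theorem}

By Theorem \ref{th:2}(i), the integral condition in Theorem \ref{th:3} is optimal for every $\sigma$.

\begin{corollary}\label{cor:AS}
Let $N\ge2$, $\partial\Omega\in C^{2+\beta}$, and let $\A$ be given by \eqref{eq:model}. Assume that $p,q\in C^{0,1}(\overline Q_T)$ satisfy $p,q>\frac{2N}{N+2}$ and $|p-q|<\frac2{N+2}$ in $\overline Q_T$. Let $N+2\le\sigma<\infty$, let $m,f,u_0$ be as in Theorem \ref{th:3}, and let $a,b\in W^{1,d}(Q_T)$ with $2+\frac{N+2}2(p_2+m)<d<\infty$. Then the strong solution constructed in \cite{AS1} satisfies
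\[
u_t\in L^\sigma(Q_T),\qquad \dv\left(\F(z,|\nabla u|)\nabla u\right)\in L^\sigma(Q_T).
\]
\end{corollary}

\begin{remark}
For $\sigma>2$ we do not decide the borderline case $\alpha=1-\frac1\sigma$. The exponent $1-\frac1\sigma$ is optimal for the class \eqref{eq:F}--\eqref{eq:time}, but we do not claim that it is optimal for each fixed $p\neq2$.
\end{remark}

\subsection{Organization of the paper}
The proof compares the $L^\sigma$-norms of the time difference quotients of $u$ with steps $h$ and $2h$. Their difference is bounded by a weighted dissipation in which the weight comes from one increment of $u$ and the gradient from another. To control it, we test three equations at once: those for the two increments, and that for $u$ multiplied by a constant of order $\omega(h)$. The third equation absorbs the error caused by the time dependence of the flux. Its cost is $\omega^\sigma(h)h^{1-\sigma}$, and summation over dyadic $h$ leads to \eqref{eq:Dini}.

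The test functions are built in Section \ref{sec:pointwise}. Section \ref{sec:LP} contains a one-dimensional inequality that sums the contributions of $f$ over all scales. The main estimate is derived in Section \ref{sec:estimate}. Theorems \ref{th:1} and \ref{th:3} are proven in Section \ref{sec:proofs}, and Theorem \ref{th:2} in Section \ref{sec:examples}.

We write $\Delta_sv(x,t)=v(x,t+s)-v(x,t)$. The letters $C,c$ stand for positive constants that may vary between occurrences, and $X\simeq Y$ means $cY\le X\le CY$.

\section{Pointwise inequalities}\label{sec:pointwise}
Unless stated otherwise, the constants in this section depend only on $\sigma,p_1,p_2,L$.

\subsection{The shifted functions}
Fix a point $z$ and a vector $\zeta\in\R^N$, and drop $z$ from the notation. In the manner of \cite{DE}, put
\[
G(\tau)=\F(\tau)\tau,\qquad g(\tau)=\F(|\zeta|+\tau)\tau,\qquad\psi(\tau)=g(\tau)\tau .
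\]
By \eqref{eq:F}, the values of $\F$ at comparable arguments are comparable, and
\begin{equation}\label{eq:scale}
\lambda^{p_2-1}g(\tau)\le g(\lambda\tau)\le\lambda^{p_1-1}g(\tau)\qquad\text{for }0<\lambda\le1 .
\end{equation}
The same is true of $G$. Thus $g$ and $G$ are increasing homeomorphisms of $[0,\infty)$. For every $\epsilon>0$
\begin{equation}\label{eq:Young}
g(\tau_1)\tau_2+g(\tau_2)\tau_1\le\epsilon\psi(\tau_1)+C_\epsilon\psi(\tau_2).
\end{equation}
Indeed, the left-hand side is at most $(\lambda+\lambda^{p_1-1})\psi(\tau_1)$ if $\tau_2\le\lambda\tau_1$, and at most $(\lambda^{1-p_2}+\lambda^{-1})\psi(\tau_2)$ otherwise.

Let $L_1=2^{p_2}L$. We call a pair of vectors $(X,Z)$ \emph{elliptic} if
\[
X\cdot Z\ge L_1^{-1}\psi(|Z|),\qquad|X|\le L_1g(|Z|).
\]
The numbers $|\zeta+Z|+|\zeta|$ and $|\zeta|+|Z|$ differ at most by the factor $2$. It follows from \eqref{eq:A} that
\begin{equation}\label{eq:pairs}
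\text{the pairs }\ (\A(\zeta+Z)-\A(\zeta),\,Z)\ \text{ and }\ (\theta\A(\zeta),\,\theta\zeta),\ \ 0<\theta\le1,\ \text{ are elliptic.}
\end{equation}

\begin{lemma}\label{le:defect}
Let $Z\in\R^N$ and $\zeta'=\zeta+Z$.
\begin{itemize}
\item[(i)] If $0<\theta\le1$, then $\theta G(|\zeta'|)\le C\left(g(|Z|)+g(\theta|\zeta|)\right)$.
\item[(ii)] Let $Y>0$, $0<\epsilon<1$ and $\tau=\max\{|\zeta'|,G^{-1}(Y/\epsilon)\}$. Then either $Y\le C\epsilon g(|Z|)$ with $C$ independent of $\epsilon$, or the number $d=g^{-1}(Y)$ satisfies $\psi(d)\le C_\epsilon Y^2/\F(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $G(|\zeta|+|Z|)$ is at most $2g(|Z|)$ if $|Z|\ge|\zeta|$, and at most $G(2|\zeta|)=2g(|\zeta|)$ otherwise. It remains to note that $\theta g(|\zeta|)\simeq g(\theta|\zeta|)$.

(ii) We have $|\zeta'|\le\tau$ and $Y\le\epsilon G(\tau)$. If $|Z|\ge\tau/2$, then $|\zeta|\le3|Z|$, so $G(\tau)\le Cg(|Z|)$ and the first alternative holds. Let $|Z|<\tau/2$. Then $|\zeta|\le2\tau$, whence $g(\tau)\simeq G(\tau)$ and $d\le C\tau$ by \eqref{eq:scale}. If $\tau=|\zeta'|$, then $|\zeta|\ge\tau/2$. Otherwise $Y=\epsilon G(\tau)$, and \eqref{eq:scale} gives $d\ge c_\epsilon\tau$. In both cases $c_\epsilon\tau\le|\zeta|+d\le C\tau$, and the claim follows from the identity $\psi(d)=Y^2/\F(|\zeta|+d)$.
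\end{proof}

\subsection{The test function}
Let $\sigma\ge2$. For a truncation parameter $M\in(0,\infty]$ define
\[
\rho(y)=|y|^{\sigma-2}\left(1+y^2/M^2\right)^{1-\frac\sigma2},\qquad\Phi''=\rho,\quad\Phi(0)=\Phi'(0)=0 .
\]
The function $\rho$ is nondecreasing in $|y|$ and in $M$, and it is bounded if $M<\infty$. For $y\ne0$ it satisfies $|y\rho'|+|y^2\rho''|\le C\rho$. Fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Put $H=0$ if $\sigma=2$, and
\[
H(y_1,y_2)=y_1^2\rho(y_2)\chi(y_1/y_2),\qquad H(y_1,0)=0,\qquad\text{if }\sigma>2 .
\]
Then $H\in C^2(\R^2)$ and, uniformly in $M$,
\begin{equation}\label{eq:H}
|\nabla H|\le C|y_1|\rho(y_2)\mathbf 1_{\{|y_1|\le2|y_2|\}},\qquad|D^2H|\le C\rho(y_2).
\end{equation}
Mixed terms of a similar form occur in the Bellman functions used for linear equations; see \cite{CD}. With a constant $\Lambda$ to be chosen, set
\begin{equation}\label{eq:J}
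\begin{split}
P(y_1,y_2)&=\Lambda\left(\Phi(y_1)+\Phi(y_2)\right)+H(y_1,y_2),\\
J(y_0,y_1,y_2)&=P(y_0,y_1)+P(y_2,y_1)+P(y_0,y_2)+P(y_1,y_2).
\end{split}
\end{equation}
It will be important that $y_0$ never appears as the second argument of $H$. Partial derivatives of $H,P,J$ are denoted by subscripts.

\begin{lemma}\label{le:J}
Let $R(y)=\rho(y_1)+\rho(y_2)$. There is $\Lambda$, independent of $M$, such that for all $y\in\R^3$ and all elliptic pairs $(X_i,Z_i)$, $i=0,1,2$,
\[
\sum_{i,k=0}^2J_{ik}(y)\,X_i\cdot Z_k\ge L_1^{-1}R(y)\sum_{i=0}^2\psi(|Z_i|).
\]
Moreover, $|J_{ik}(y)|\le CR(y)$ for $i\in\{1,2\}$ and $k\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:H}. Write $\psi_i=\psi(|Z_i|)$. It suffices to show that
\begin{equation}\label{eq:P}
\sum_{i,k=1}^2P_{ik}(y_1,y_2)\,X_i\cdot Z_k\ge L_1^{-1}\rho(y_2)(\psi_1+\psi_2),
\end{equation}
and to add the four inequalities of this form that correspond to \eqref{eq:J}. The terms with $\Lambda$ contribute at least $\Lambda L_1^{-1}(\rho(y_1)\psi_1+\rho(y_2)\psi_2)$ to the left-hand side of \eqref{eq:P}.

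If $\sigma=2$ or $|y_1|\ge|y_2|$, then $\rho(y_1)\ge\rho(y_2)$. By \eqref{eq:H} and \eqref{eq:Young}, the contribution of $H$ is at least $-C\rho(y_2)(\psi_1+\psi_2)$.

If $\sigma>2$ and $|y_1|<|y_2|$, then $H_{11}=2\rho(y_2)$. By \eqref{eq:Young}, the contribution of $H$ is at least
\[
\rho(y_2)\left[2L_1^{-1}\psi_1-C\left(g(|Z_1|)|Z_2|+g(|Z_2|)|Z_1|+\psi_2\right)\right]\ge\rho(y_2)\left(L_1^{-1}\psi_1-C\psi_2\right).
\]
In both cases \eqref{eq:P} holds for large $\Lambda$.
\end{proof}

\section{An inequality for difference quotients}\label{sec:LP}
In this section all functions depend only on $t\in\R$.

\begin{lemma}\label{le:LP}
Let $2\le\sigma<\infty$, and let $\Theta\in C^1(\R^2)$ satisfy $\Theta(0)=0$ and $|\nabla\Theta(y)|\le|y|^{\sigma-2}$. Let $h_0>0$, $h_n=2^nh_0$ and $|s_n|,|s_n'|\le h_n$. Then for all $f\in L^\sigma(\R)$ and $v\in W^{1,\sigma}(\R)$
\[
\sum_{n\ge0}\left|\int_\R\Delta_{s_n'}f\;\Theta_n\,dt\right|\le C(\sigma)\|f\|_\sigma\|v'\|_\sigma^{\sigma-1},\qquad\text{where}\quad
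\Theta_n=\Theta\left(\frac{\Delta_{h_n}v}{h_n},\frac{\Delta_{s_n}v}{h_n}\right).
\]
\end{lemma}

\begin{proof}
Let $f=\sum_{j\in\mathbb Z}f_j$ and $v=\sum_{k\in\mathbb Z}v_k$ be smooth Littlewood--Paley decompositions, the spectrum of the $j$th piece lying in $\{2^{j-1}\le|\cdot|\le2^{j+1}\}$. They converge in $L^\sigma$ and $W^{1,\sigma}$, respectively. Put
\[
f_j^*(t)=\sup_r\frac{|f_j(t+r)|}{(1+2^j|r|)^{3/4}},\qquad v_k^*(t)=\sup_r\frac{|v_k'(t+r)|}{(1+2^k|r|)^{3/4}} .
\]
Since $\frac34>1/\min\{\sigma,2\}$, Peetre's maximal inequality \cite[Theorem 1.6.2]{Triebel} and the Littlewood--Paley theorem give
\begin{equation}\label{eq:Peetre}
\Big\|\Big(\sum_j(f_j^*)^2\Big)^{1/2}\Big\|_\sigma\le C\|f\|_\sigma,\qquad
\Big\|\Big(\sum_k(v_k^*)^2\Big)^{1/2}\Big\|_\sigma\le C\|v'\|_\sigma .
\end{equation}
The functions $2^kv_k$ and $2^{-k}v_k''$ are convolutions of $v_k'$ with $L^1$-normalized dilates of fixed Schwartz functions. Therefore
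\begin{equation}\label{eq:Bernstein}
|v_k^{(i)}(t+r)|\le C2^{k(i-1)}(1+2^k|r|)^{3/4}v_k^*(t),\qquad i=0,1,2 .
\end{equation}

Fix $n$ and $j$. Write $h=h_n$, $s'=s_n'$ and $I_{nj}=|\int\Delta_{s'}f_j\,\Theta_n\,dt|$. Choose an even Schwartz function $K$ of mean zero such that $K_j*f_j=f_j$, where $K_j(r)=2^jK(2^jr)$. Then $I_{nj}=|\int f_j\,(K_j*\Delta_{-s'}\Theta_n)\,dt|$ and
\[
K_j*\Delta_{-s'}\Theta_n(t)=\int K_j(r)\left[\Delta_r\Theta_n(t-s')-\Delta_r\Theta_n(t)\right]dr=\int\left[K_j(r+s')-K_j(r)\right]\Delta_r\Theta_n(t)\,dr .
\]
We use the first expression if $2^jh>1$ and the second one otherwise. This gives
\begin{equation}\label{eq:Inj}
I_{nj}\le C\min\{1,2^jh\}\iint\frac{2^j|f_j(t)|}{(1+2^j|r|)^4}\sup_{|t'-t|\le h}|\Delta_r\Theta_n(t')|\,dr\,dt .
\end{equation}

Let $\mu$ be the Hardy--Littlewood maximal function of $v'$, and let $|t'-t|\le h$, $|s|\le h$. Then $|\Delta_sv(t')|\le4h\mu(t)$ and $|\Delta_sv(t'+r)|\le4h\mu(t+r)$. Hence
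\[
|\Delta_r\Theta_n(t')|\le\frac Ch\left(\mu^{\sigma-2}(t)+\mu^{\sigma-2}(t+r)\right)\sum_k\sup_{|s|\le h}|\Delta_r\Delta_sv_k(t')| .
\]
By \eqref{eq:Bernstein}, for each of the two choices $\hat t=t$ and $\hat t=t+r$,
\[
|\Delta_r\Delta_sv_k(t')|\le C2^{-k}\min\{1,2^k|r|\}\min\{1,2^kh\}\left(1+2^k|r|+2^kh\right)^{3/4}v_k^*(\hat t).
\]
Also $|f_j(t)|\le(1+2^j|r|)^{3/4}f_j^*(\hat t)$. We substitute these bounds into \eqref{eq:Inj}, taking for $\hat t$ the argument of $\mu$. Since $|r|\le2^{-j}(1+2^j|r|)$, the integral in $r$ converges, and
\[
I_{nj}\le C\sum_kc\left(2^jh_n,2^{k-j}\right)\int_\R\mu^{\sigma-2}f_j^*v_k^*\,dt,
\]
where
\[
c(A,\lambda)=\min\{1,A\}\min\{1,(\lambda A)^{-1}\}\min\{1,\lambda\}(1+\lambda+\lambda A)^{3/4}.
\]
We have
\[
c(A,\lambda)\le C\begin{cases}\lambda\min\{A,1,(\lambda A)^{-1/4}\}&\text{if }\lambda\le1,\\
\lambda^{-1/4}\min\{\lambda A,1,A^{-1/4}\}&\text{if }\lambda>1.\end{cases}
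\]
Consequently $\sum_nc(2^jh_n,2^{k-j})\le C(1+|k-j|)2^{-|k-j|/4}$. This kernel defines a bounded operator on $\ell^2(\mathbb Z)$, so
\[
\sum_{n,j}I_{nj}\le C\int_\R\mu^{\sigma-2}\Big(\sum_j(f_j^*)^2\Big)^{1/2}\Big(\sum_k(v_k^*)^2\Big)^{1/2}dt .
\]
H\"older's inequality, \eqref{eq:Peetre} and the maximal theorem complete the proof.
\end{proof}

\section{Estimates on the time derivative in the infinite cylinder}\label{sec:estimate}
Let $Q=\Omega\times\R$ and $2\le\sigma<\infty$. Let $\F$ and $\A$ be defined on $Q$ and satisfy \eqref{eq:F}, \eqref{eq:A}. No bounds on $\F(z,1)$ are needed in this section. We consider functions $u,f\in L^\sigma(Q)$ with $u\in C(\R;L^2(\Omega))$ and
\begin{equation}\label{eq:line}
u_t-\dv\A(z,\nabla u)=f\quad\text{in }Q .
\end{equation}
To justify the computations we assume that, for some time-independent $\varphi$ of the type described in Section 2,
\begin{equation}\label{eq:class}
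u\in\mathbb W(\Omega\times I),\quad\A(z,\nabla u)\in L^{\varphi^*}(\Omega\times I)\qquad\text{for every bounded interval }I .
\end{equation}
At each point $z=(x,t)$, the functions $G$, $g$, $\psi$ are built from $\F(z,\cdot)$ and $\zeta=\nabla u(z)$. The time dependence of the flux enters through the vector
\[
Y_s(z)=\A(x,t+s,\nabla u(x,t+s))-\A(x,t,\nabla u(x,t+s)).
\]

\begin{proposition}\label{pro:main}
There is $\epsilon_0=\epsilon_0(\sigma,p_1,p_2,L)>0$ with the following property. Let $\theta$ be a modulus with $\int_0^1(\theta(h)/h)^\sigma dh<\infty$, and let $\delta\in(0,\frac12]$ satisfy $\theta(\delta)\le1$. Assume that for $0<|s|\le h\le\delta$
\begin{equation}\label{eq:hyp}
|Y_s|\le\epsilon_0\left(g(|\Delta_s\nabla u|)+g(\theta(h)|\nabla u|)\right)+g(d_s)\quad\text{a.e. in }Q,\qquad\|\psi(d_s)\|_{\frac\sigma2,Q}\le e(|s|),
\end{equation}
where $d_s\ge0$ are measurable, $e$ is nondecreasing and $D^2:=\int_0^1e(h)h^{-2}dh<\infty$. Then
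\[
\|u_t\|_{\sigma,Q}\le C\left(\|f\|_{\sigma,Q}+\|u\|_{\sigma,Q}+D\right),\qquad C=C(\sigma,p_1,p_2,L,\theta,\delta).
\]
\end{proposition}

The rest of the section is the proof. We write $\|\cdot\|$ for the norm of $L^\sigma(Q)$ and set
\[
w_h=\frac{\Delta_hu}h,\qquad\cN(h)=\frac1h\sup_{|s|\le h}\|\Delta_su\| .
\]
Note that $\cN(2h)\le\cN(h)<\infty$.

\subsection{The weighted dissipation}
Fix $0<|s|\le h\le\delta$ and put
\[
y_0=\frac{\theta(h)u}h,\qquad y_1=\frac{\Delta_hu}h,\qquad y_2=\frac{\Delta_su}h,\qquad Z_i=h\nabla y_i,\qquad\Psi=\sum_{i=0}^2\psi(|Z_i|).
\]
Let $X_0=\theta(h)\A(z,\nabla u)$ and $X_i=\A(z,\nabla u+Z_i)-\A(z,\nabla u)$ for $i=1,2$. The pairs $(X_i,Z_i)$ are elliptic by \eqref{eq:pairs}. By \eqref{eq:line}, $h\partial_ty_i=\dv\widehat X_i+F_i$, where
\[
(\widehat X_0,\widehat X_1,\widehat X_2)=(X_0,\,X_1+Y_h,\,X_2+Y_s),\qquad(F_0,F_1,F_2)=(\theta(h)f,\,\Delta_hf,\,\Delta_sf).
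\]
It follows from \eqref{eq:hyp} and \eqref{eq:Young} that for every $\epsilon>0$
\begin{equation}\label{eq:YZ}
(|Y_h|+|Y_s|)\sum_k|Z_k|\le(C\epsilon_0+\epsilon)\Psi+C_\epsilon\left(\psi(d_h)+\psi(d_s)\right).
\end{equation}
We fix $\epsilon_0$ and $\epsilon$ so small that Lemma \ref{le:J} yields
\[
\sum_{i,k}J_{ik}(y)\,\widehat X_i\cdot Z_k\ge R(y)\left(\frac{\Psi}{2L_1}-C\psi(d_h)-C\psi(d_s)\right).
\]
By H\"older's inequality, $\int_QR(y)(\psi(d_h)+\psi(d_s))\,dz\le4e(h)\cN^{\sigma-2}(h)$.

Apply Lemma \ref{le:chain} with $M<\infty$ on an interval $(t_1,t_2)$. Since $|J(y)|\le C|y|^\sigma\in L^1(Q)$, we may send $t_1\to-\infty$ and $t_2\to\infty$ along sequences on which the boundary terms tend to zero. Then we let $M\to\infty$, using monotone convergence for $R$ and the bound $|\nabla J(y)|\le C|y|^{\sigma-1}$. From now on $M=\infty$. We arrive at
\begin{equation}\label{eq:diss}
\frac1h\int_QR(y)\Psi\,dz\le C\mathcal R(h,s),
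\end{equation}
where
\[
\mathcal R(h,s)=\sum_{i=0}^2\left|\int_QF_iJ_i(y)\,dz\right|+\left|\int_Q\Delta_sf\,\Phi'(y_1)\,dz\right|+\frac{e(h)}h\cN^{\sigma-2}(h).
\]
The middle term is included for use in the next step. For fixed $h$, $\mathcal R(h,s)$ is bounded in $s$.

\subsection{Comparison of two consecutive scales}
We have $w_{2h}(t-h)=\frac12(w_h(t)+w_h(t-h))$. By the convexity of $\Phi(y)=\frac{|y|^\sigma}{\sigma(\sigma-1)}$,
\[
\frac{\|w_h\|^\sigma-\|w_{2h}\|^\sigma}{\sigma(\sigma-1)}\le\frac12\int_Q\Phi'(w_h)\left(w_h(t)-w_h(t-h)\right)dz .
\]
Equation \eqref{eq:line} gives
\[
w_h(t)-w_h(t-h)=\frac1h\int_{-h}^h\sgn s\,\left(\Delta_sf+\dv\Delta_s[\A(\cdot,\nabla u)]\right)ds .
\]
Here $\Delta_s[\A(\cdot,\nabla u)]=\widehat X_2$. By \eqref{eq:Young} and \eqref{eq:YZ}, $|\widehat X_2||Z_1|\le C(\Psi+\psi(d_h)+\psi(d_s))$. Thus \eqref{eq:diss} implies
\[
\int_Q|w_h|^{\sigma-2}|\nabla w_h||\widehat X_2|\,dz\le C\mathcal R(h,s).
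\]
We test the identity for $w_h(t)-w_h(t-h)$ with $\Phi'(w_h)$. This is done first with finite $M$ on a bounded time interval, and the last estimate permits the passage to the limit by dominated convergence. The result is
\begin{equation}\label{eq:step}
\|w_h\|^\sigma-\|w_{2h}\|^\sigma\le C\sup_{0<|s|\le h}\mathcal R(h,s).
\end{equation}

\subsection{Summation over the scales}
Fix $h_0\in(0,\delta]$ and put $h_n=2^nh_0$, $\cN=\cN(h_0)$. The sums below run over those $n\ge0$ for which $h_n\le\delta$. We claim that for every choice of $s_n$ with $0<|s_n|\le h_n$
\begin{equation}\label{eq:sum}
\sum_n\mathcal R(h_n,s_n)\le C\left(\|f\|\cN^{\sigma-1}+\|f\|\|u\|^{\sigma-1}+D^2\cN^{\sigma-2}\right).
\end{equation}
The terms containing $e$ are covered by the inequality $\sum_ne(h_n)/h_n\le2D^2$. For the others we use the splitting
\[
J=J^\sharp(y_1,y_2)+2\Lambda\Phi(y_0)+H(y_0,y_1)+H(y_0,y_2)
\]
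and the Steklov average $v=h_0^{-1}\int_0^{h_0}u(\cdot,\cdot+s)\,ds$. It satisfies
\begin{equation}\label{eq:Steklov}
\|v_t\|\le\cN,\qquad\|u-v\|\le h_0\cN .
\end{equation}

\emph{1) The terms produced by $J^\sharp$ and $\Phi'(y_1)$.} Up to a constant factor, they have the form $\int_Q\Delta_{s_n'}f\,\Theta(y_1,y_2)\,dz$, with $s_n'\in\{h_n,s_n\}$ and $\Theta$ as in Lemma \ref{le:LP}. By \eqref{eq:Steklov} and H\"older's inequality, replacing $u$ by $v$ in $y_1,y_2$ changes such a term by at most $C2^{-n}\|f\|\cN^{\sigma-1}$. After this replacement we apply Lemma \ref{le:LP} for a.e. $x$, and then H\"older's inequality in $x$. The sum is at most $C\|f\|\cN^{\sigma-1}$.

\emph{2) The terms produced by $\Phi(y_0)$.} Their sum does not exceed
\[
C\sum_n\theta^\sigma(h_n)h_n^{1-\sigma}\int_Q|f||u|^{\sigma-1}dz\le C\|f\|\|u\|^{\sigma-1}\int_0^1\left(\frac{\theta(h)}h\right)^\sigma dh .
\]

\emph{3) The terms produced by $H(y_0,y_i)$.} Here $y_i=\Delta_su/h_n$ with $s\in\{h_n,s_n\}$. By \eqref{eq:H} and a translation in $t$, such a term is bounded by
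\[
C\int_Q|f(z)|\left(\Gamma(x,t)+\Gamma(x,t-s)\right)dz,\qquad\Gamma=|y_0||y_i|^{\sigma-2}\mathbf 1_{\{|y_0|\le2|y_i|\}} .
\]
Define
\[
W=\max_n\ \max_{s\in\{\pm h_n,\pm s_n\}}\frac{|\Delta_su|}{h_n}.
\]
Write $u=v+(u-v)$. The maximal theorem in $t$ and \eqref{eq:Steklov} give $\|W\|\le C\|v_t\|+C\sum_n\|u-v\|/h_n\le C\cN$. Put $\lambda_n=\theta(h_n)/h_n$, so that $y_0=\lambda_nu$. We have
\[
|y_i(x,t)|,\ |y_i(x,t-s)|\le W(z),\qquad|y_0(x,t-s)-y_0(x,t)|\le\theta(h_n)W(z)\le W(z).
\]
Therefore
\[
\Gamma(x,t)+\Gamma(x,t-s)\le2W^{\sigma-2}\left(\lambda_n|u|\mathbf 1_{\{\lambda_n|u|\le3W\}}+\theta(h_n)W\right).
\]
By \eqref{eq:modulus}, $\lambda_{n+1}\le2^{-\kappa}\lambda_n$ and $\theta(h_n)\le2^{-\kappa}\theta(h_{n+1})$. Hence the sum of the right-hand sides over $n$ is at most $CW^{\sigma-1}$ at every point. These terms contribute at most $C\|f\|\cN^{\sigma-1}$, and \eqref{eq:sum} is proven.

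We now add the inequalities \eqref{eq:step} with $h=h_n$. Since the $s_n$ in \eqref{eq:sum} are arbitrary, \eqref{eq:sum} also bounds the sum of the suprema. The last difference quotient has a step greater than $\delta$, so its norm is at most $2\|u\|/\delta$. By Young's inequality,
\[
\|w_{h_0}\|\le\tfrac12\cN(h_0)+CB,\qquad B=\|f\|+\|u\|+D .
\]
Let $h\le\delta$. Multiply this inequality by $h_0$ and take the supremum over $h_0\in(0,h]$. Since $h\cN(h)$ is nondecreasing, we obtain $h\cN(h)\le\frac12h\cN(h)+CBh$. Thus $\cN(h)\le2CB$ for all $h\le\delta$, which proves Proposition \ref{pro:main}.\qed

\section{The Dirichlet problem. Proof of Theorems \ref{th:1}, \ref{th:3}}\label{sec:proofs}
\subsection{Reduction to the infinite cylinder}\label{subsec:reduction}
Suppose that $u$ solves the equation in $\Omega\times(-\infty,S)$, $S>0$. Put
\[
\eta(t)=e^{-|t|/S},\qquad\ell(t)=\begin{cases}t&\text{if }t\le0,\\S(1-e^{-t/S})&\text{if }t>0,\end{cases}\qquad\widetilde u(x,t)=\eta(t)u(x,\ell(t)).
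\]
Then $\widetilde u$ solves \eqref{eq:line} with the data
\[
\widetilde\A(z,\xi)=\eta\ell'\A(x,\ell,\xi/\eta),\qquad\widetilde\F(z,\tau)=\ell'\F(x,\ell,\tau/\eta),\qquad\widetilde f=\eta\ell'f(x,\ell)+\eta'u(x,\ell).
\]
Conditions \eqref{eq:F} and \eqref{eq:A} hold with unchanged constants, and property \eqref{eq:class} is preserved. Since $\eta=\ell'\le1$ for $t>0$, we have for every $S'<S$
\begin{equation}\label{eq:back}
\begin{split}
&\|\widetilde u\|_{\sigma,Q}^\sigma+\|\widetilde f\|_{\sigma,Q}^\sigma\le C\int_{-\infty}^Se^{-|t|/S}\left(\|u(t)\|_{\sigma,\Omega}^\sigma+\|f(t)\|_{\sigma,\Omega}^\sigma\right)dt,\\
&\|u_t\|_{\sigma,Q_{S'}}\le C(S,S')\left(\|\widetilde u_t\|_{\sigma,Q}+\|\widetilde u\|_{\sigma,Q}\right).
\end{split}
\end{equation}
The functions $\ln\eta$ and $\ln\ell'$ are Lipschitz. Hence \eqref{eq:A} gives, for $|s|\le1$ and $\xi_1=\xi/\eta(t+s)$,
\begin{equation}\label{eq:tilde}
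\begin{split}
|\widetilde\A(x,t+s,\xi)-\widetilde\A(x,t,\xi)|\le{}&C\eta(t)\ell'(t)\,|\A(x,\ell(t+s),\xi_1)-\A(x,\ell(t),\xi_1)|\\
&+C|s|\widetilde\F(z,|\xi|)|\xi| .
\end{split}
\end{equation}
Note also that $|\ell(t+s)-\ell(t)|\le|s|\le\omega(|s|)/\omega(1)$. Below, $Y_s$, $G$, $g$, $\psi$ refer to the transformed problem.

\subsection{Proof of Theorem \ref{th:1}. Case I: $\sigma\ge2$}
Continue $\A$ and $\F$ to $t<0$ and $t>T$ by their values at $t=0$ and $t=T$. This preserves \eqref{eq:time}. Set $S=2T$ and continue $u$ to $(T,S)$ as the weak solution with $f=0$.

Take a function $v$ that almost realizes the infimum in $[u_0]_\sigma$. Choose $t_1\in(0,1)$ such that $v(t_1)\in\mathbb V$ and
\[
\|\dv\A(x,0,\nabla v(t_1))\|_{\sigma,\Omega}\le\|\dv\A(x,0,\nabla v)\|_{\sigma,Q_1}.
\]
For $t<0$ put $u(t)=v(\min\{-t,t_1\})$ and define $f$ by the equation. The extended function is continuous in $L^2(\Omega)$, so it solves the equation on $(-\infty,S)$. By \eqref{eq:back} and \eqref{eq:Lsigma},
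\[
\|\widetilde u\|_{\sigma,Q}+\|\widetilde f\|_{\sigma,Q}\le C\left(\|f\|_{\sigma,Q_T}+[u_0]_\sigma\right).
\]

Let $\theta=K\omega$ with a constant $K$, and choose $\delta\le\frac12$ so that $\theta(\delta)\le1$. By \eqref{eq:time}, \eqref{eq:tilde} and Lemma \ref{le:defect}(i), for $0<|s|\le h\le\delta$
\[
|Y_s|\le C\omega(h)G(|\nabla\widetilde u(x,t+s)|)\le\frac CK\left(g(|\Delta_s\nabla\widetilde u|)+g(\theta(h)|\nabla\widetilde u|)\right),
\]
where $C$ does not depend on $K$. For large $K$ this is \eqref{eq:hyp} with $d_s=0$. Proposition \ref{pro:main} and \eqref{eq:back} with $S'=T$ yield \eqref{eq:MR}.

\subsection{Proof of Theorem \ref{th:1}. Case II: $1<\sigma<2$}
The solution operator is not linear, so the Marcinkiewicz theorem does not apply. We show instead that $u$ coincides, outside a small set, with a function whose time derivative is controlled in $L^2$. This is a nonlinear parabolic version of the obstacle decomposition used for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}; compare also \cite{BS}.

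Let first $f\in L^2(Q_T)$. Fix $\lambda>0$ and put
\[
\beta_\epsilon(y)=\max\{-\lambda,\min\{y/\epsilon,\lambda\}\},\qquad I_\lambda=\int_{Q_T}\min\{f^2,\lambda|f|\}\,dz .
\]
By \eqref{eq:contraction} and the contraction principle, there is a weak solution $v_\epsilon$ of \eqref{eq:main} with the initial datum $u_0$ and the free term $f_\epsilon=\beta_\epsilon(u-v_\epsilon)$. By Case I, $u_t$ and $\partial_tv_\epsilon$ belong to $L^2(Q_T)$.

Test the difference of the equations for $u$ and $v_\epsilon$ with $f_\epsilon$. The terms with the time derivative and with the flux are nonnegative, so
\[
\int_{Q_T}f_\epsilon^2\,dz\le\int_{Q_T}ff_\epsilon\,dz\le\frac12\int_{Q_T}f_\epsilon^2\,dz+I_\lambda .
\]
Thus $\|f_\epsilon\|^2_{2,Q_T}\le2I_\lambda$, and Case I gives $\|\partial_tv_\epsilon\|_{2,Q_T}^2\le C(I_\lambda+[u_0]_2^2)$.

The number $\beta_\epsilon(y)$ belongs to the subdifferential of $\lambda|\cdot|$ at the point $y-\epsilon\beta_\epsilon(y)$. Therefore
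\[
(\beta_\epsilon(y)-\beta_{\epsilon'}(y'))(y-y')\ge-2\lambda^2(\epsilon+\epsilon').
\]
Testing the difference of the equations for $v_\epsilon$ and $v_{\epsilon'}$ with $v_\epsilon-v_{\epsilon'}$, we find that
\[
\sup_t\|v_\epsilon-v_{\epsilon'}\|_{2,\Omega}^2\le4\lambda^2(\epsilon+\epsilon')|Q_T| .
\]
So $v_\epsilon\to v$ in $L^2(Q_T)$, and a.e. along a sequence. Along this sequence $|f_\epsilon|\to\lambda$ a.e. on $\{u\ne v\}$. By Fatou's lemma and weak lower semicontinuity,
\[
\lambda^2|\{u\ne v\}|\le2I_\lambda,\qquad\|v_t\|_{2,Q_T}^2\le C\left(I_\lambda+[u_0]_2^2\right).
\]
Since $u_t=v_t$ a.e. on $\{u=v\}$, Chebyshev's inequality gives
\[
|\{|u_t|>\lambda\}|\le C\lambda^{-2}I_\lambda+\min\left\{|Q_T|,\,C\lambda^{-2}[u_0]_2^2\right\}.
\]
This implies \eqref{eq:weak}, because $I_\lambda\le\lambda\|f\|_{1,Q_T}$. To get \eqref{eq:MR}, multiply by $\lambda^{\sigma-1}$, integrate in $\lambda$, and use the identity
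\[
\int_0^\infty\lambda^{\sigma-3}I_\lambda\,d\lambda=\left(\frac1{\sigma-1}+\frac1{2-\sigma}\right)\|f\|_{\sigma,Q_T}^\sigma .
\]
A general $f\in L^\sigma(Q_T)$ is approximated in $L^\sigma(Q_T)$ by its truncations. The corresponding solutions converge by \eqref{eq:contraction}, and \eqref{eq:MR} is preserved by weak lower semicontinuity.\qed

\subsection{Proof of Theorem \ref{th:3}}
For $t<0$ set $u=u_0$, freeze $a,b,p,q$ at $t=0$, and put $f=-\dv\A(x,0,\nabla u_0)$. Apply the transformation of Subsection \ref{subsec:reduction} with $S=T$. Since $m\ge\max\{\sigma,p_2\}$, we have $\widetilde u,\widetilde f\in L^\sigma(Q)$, and \eqref{eq:class} holds with $\varphi=\tau^m/m$. It remains to verify \eqref{eq:hyp}. We take $\theta(h)=h^{1-\frac1{2\sigma}}$.

Let $\nu=\frac12(p_1-1)$, and choose $\delta\le\frac12$ with $\omega(\delta)\le\nu/2$. Fix $z=(x,t)$. Denote by $\F_0(\tau)$ and $\underline p$ the values of $\F(\cdot,\tau)$ and $\min\{p,q\}$ at the point $(x,\ell(t))$. The function
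\[
B(\tau)=\tau^{\underline p-1-\nu}\ \text{ for }\tau\le1,\qquad B(\tau)=\tau^{p_2}\ \text{ for }\tau>1
\]
is increasing and doubling, and $\F_0(\tau)\tau\le CB(\tau)$. Since $|p-q|\le1$ and $\inf(a+b)>0$, we have $\F_0(\tau)\ge c\tau^{\underline p-1}$ for $\tau\le1$ and $\F_0(\tau)\ge c\tau^{p_1-2}$ for $\tau>1$. Therefore
\begin{equation}\label{eq:BF}
B^2(\tau)/\F_0(\tau)\le C(1+\tau)^{2p_2+1}.
\end{equation}
For $|s|\le\delta$ the mean value theorem gives
\[
|\A(x,\ell(t+s),\xi)-\A(x,\ell(t),\xi)|\le C\omega(|s|)B(|\xi|),
\]
the factor $\ln|\xi|$ being absorbed by the margins in the exponents of $B$. Put $\zeta'=\nabla\widetilde u(x,t+s)$. By \eqref{eq:tilde},
\begin{equation}\label{eq:YB}
|Y_s|\le C\omega(|s|)\,\eta\ell'B(|\zeta'|/\eta).
\end{equation}

Apply Lemma \ref{le:defect}(ii) with $Y=|Y_s|$, and with $\epsilon$ so small that the first alternative implies $|Y_s|\le\epsilon_0g(|\Delta_s\nabla\widetilde u|)$. Put $d_s=0$ where this inequality holds, and $d_s=g^{-1}(|Y_s|)$ elsewhere. By \eqref{eq:YB} and the lower bound on $\F_0$, the number $\tau$ of the lemma satisfies
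\[
|\zeta'|/\eta\le\tau/\eta\le C\left(1+|\zeta'|/\eta\right)^{\frac{p_2}{p_1-1}} .
\]
Combining the second alternative with \eqref{eq:YB} and \eqref{eq:BF}, we obtain
\[
\psi(d_s)\le C\omega^2(|s|)\,\eta^2\ell'\,\frac{B^2(\tau/\eta)}{\F_0(\tau/\eta)}\le C\omega^2(|s|)\,\eta^2\ell'\left(1+|\nabla u(x,\ell(t+s))|\right)^{\frac{2m}\sigma}.
\]
Since $\nabla u\in L^m(Q_T)$ and $\nabla u_0\in L^m(\Omega)$, it follows that $\|\psi(d_s)\|_{\frac\sigma2,Q}\le C\omega^2(|s|)$. Thus \eqref{eq:hyp} holds with $e=C\omega^2$. The theorem follows from Proposition \ref{pro:main} and \eqref{eq:back}.\qed

\begin{proof}[Proof of Corollary \ref{cor:AS}]
Reflect $a,b,p,q,f$ evenly across $t=T$. The hypotheses then hold in $Q_{2T}$. Under these hypotheses, \cite[Theorem 2.1]{AS1} with $r=m$ provides a unique strong solution in $Q_{2T}$, and its gradient belongs to $L^\infty(0,2T;L^m(\Omega))$. Since $d>2(N+1)$, Morrey's embedding shows that $a$ and $b$ are H\"older continuous with the exponent $1-\frac{N+1}d>\frac12$. Hence Theorem \ref{th:3} applies in $Q_{2T}$ with $T'=T$.
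\end{proof}

\section{Counterexamples. Proof of Theorem \ref{th:2}}\label{sec:examples}
We may assume that $0\in\Omega$. In both examples the solution is prescribed and the coefficient is adjusted to it. The solutions have compact support in $Q_T$.

\subsection{Necessity of the square integral condition}
The idea of superposing fast oscillations in time was used for abstract forms in \cite{F1}.

Take a smooth domain $\Omega'\Subset\Omega$ that coincides with $\{x_1>0\}$ near the origin. Let $\varrho$ be the signed distance to $\partial\Omega'$, positive in $\Omega'$. Let $\chi_0\in C_0^\infty(\R)$ be nonnegative, equal to $1$ near $0$, and have small support. Put
\[
U(x,t)=\vartheta(t)\int_{-\infty}^{\varrho(x)}\chi_0^{\frac1{p-1}}(r)\,dr,
\]
where $0\le\vartheta\in C_0^\infty(0,T)$ equals $1$ near $T/2$. Then $U\in C_0^1(Q_T)$ and $|\nabla U|^{p-2}\nabla U=\vartheta^{p-1}\chi_0(\varrho)\nabla\varrho$. Hence $U_t-\dv(|\nabla U|^{p-2}\nabla U)$ is bounded. Moreover, $U=x_1+\mathrm{const}$ in an open cylinder $Q'\Subset Q_T$.

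Let $\chi_1\in C_0^\infty(Q')$ equal $1$ in a smaller cylinder $Q''$. For small $\epsilon>0$ set
\[
\omega_k=\omega(4^{-k}),\qquad V=\epsilon\chi_1\sum_{k\ge0}4^{-k}\omega_k\cos(2^kx_1+4^kt),\qquad u=U+\partial_1V .
\]
By \eqref{eq:modulus}, $\sum_k\omega_k\min\{1,4^kh\}\le C\omega(h)$. Therefore $V_t$ and $\nabla\partial_1V$ are continuous, bounded by $C\epsilon$, and have the modulus of continuity $C\epsilon\omega$ in $t$. The same holds for their derivatives in $x_2,\dots,x_N$, since these derivatives fall only on $\chi_1$. Define
\[
a=\frac{1+V_t}{\partial_1u}|\nabla u|^{2-p}\ \text{ in }Q',\qquad a=1\ \text{ elsewhere}.
\]
Then $a=1$ outside the support of $\chi_1$. For small $\epsilon$ the function $a$ is continuous, takes values in $[\frac12,2]$, and \eqref{eq:time} holds. In $Q'$ the first component of the flux equals $1+V_t$, and its derivative in $x_1$ equals $u_t$. So, in the sense of distributions in $Q'$,
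\[
u_t-\dv\left(a|\nabla u|^{p-2}\nabla u\right)=-\sum_{i\ge2}\partial_i\left(\frac{1+V_t}{1+\partial_1^2V}\,\partial_i\partial_1V\right)\in L^\infty(Q').
\]
Thus $u$ is the weak solution of \eqref{eq:main} with $u_0=0$ and a bounded $f$.

Suppose that $u_t\in L^1(Q'')$. Then for some $x_1$ the function $\sum_k2^{-k}\omega_k\sin(2^kx_1+4^kt)$ is absolutely continuous in $t$ on an interval. After finitely many terms are removed, its period is shorter than this interval, so it is absolutely continuous on the circle. Its derivative is then an integrable function with a lacunary Fourier series. The coefficients of such a series are square summable \cite[Ch.~V, \S6]{Zygmund}. This gives $\sum_k4^k\omega_k^2<\infty$, which contradicts $\int_0^1\omega^2(h)h^{-2}dh=\infty$. Assertion (i) is proven.

\subsection{Necessity of the exponent $1-\frac1\sigma$}
We perturb a singular stationary solution of the kind found by Piccinini and Spagnolo \cite{PS}. Write $x=(x',x'')\in\R^2\times\R^{N-2}$, and let $\phi$ be the polar angle of $x'$.

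Let $a_0(\phi)$ be the sum of a small constant $\delta>0$ and two fixed smooth nonnegative bumps supported on disjoint closed arcs. Consider the periodic eigenvalue problem $-(a_0E')'=\gamma^2a_0E$. Test functions that are constant on each arc show, by the min-max principle, that its first positive eigenvalue is $O(\delta)$. We fix $\delta$ and a corresponding eigenfunction $E$ so that
\begin{equation}\label{eq:gamma}
0<\gamma<2\left(1-\frac1\sigma-\alpha\right).
\end{equation}
The function $U=|x'|^\gamma E(\phi)\in W^{1,2}_{loc}(\R^N)$ is a weak solution of $\dv(a_0\nabla U)=0$.

Let $u^{(0)}=\chi_0(|x'|)\vartheta_0(x'',t)U$. The smooth cut-off functions $\chi_0$, $\vartheta_0$ equal $1$ near $x'=0$ and near $(x'',t)=(0,T/2)$, respectively, and their product is supported in $Q_T$. Both $u^{(0)}_t$ and $\dv(a_0\nabla u^{(0)})$ are bounded. Choose a disc $B\Subset\{\frac12<|x'|<1\}$ on whose closure $\nabla U\ne0$. Take nonzero smooth functions $\chi_1(x')$ and $\vartheta_1(x'',t)$, compactly supported in $B$ and in the interior of $\{\vartheta_0=1\}$, respectively.

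For parameters $0<r<1$, $\nu\ge1$ and $0<\epsilon\le1/\nu$, we work in the variables $(y,\tau)=(x/r,t/r^2)$. Put
\[
\begin{split}
&\widehat\chi=\chi_1(y')\vartheta_1(ry'',r^2\tau),\qquad\Sigma=\nu U(y')+\nu^2\tau,\\
&v=\frac\epsilon\nu\widehat\chi\sin\Sigma,\qquad\widehat a=\epsilon\widehat\chi\left(\frac{\sin\Sigma}{|\nabla U|^2}-a_0\cos\Sigma\right).
\end{split}
\]
The derivatives of $\widehat\chi$ are bounded uniformly in $r$. A direct computation gives
\[
(a_0+\widehat a)\nabla(U+v)-a_0\nabla U=\epsilon\widehat\chi\sin\Sigma\,\frac{\nabla U}{|\nabla U|^2}+\frac\epsilon\nu a_0\sin\Sigma\,\nabla\widehat\chi+\widehat a\nabla v .
\]
The divergence of the right-hand side equals $\epsilon\nu\widehat\chi\cos\Sigma+O(\epsilon+\epsilon^2\nu)$, while $v_\tau=\epsilon\nu\widehat\chi\cos\Sigma+O(\epsilon)$. Since $\epsilon\nu\le1$,
\begin{equation}\label{eq:residual}
\left|v_\tau-\dv\left((a_0+\widehat a)\nabla(U+v)\right)\right|\le C\epsilon .
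\end{equation}

Take $\nu_k=2^k$ and $\epsilon_k=\nu_k^{-1}r_k^{2-\gamma-2/\sigma}$. The radii are chosen so that $r_{k+1}\le r_k/2$ and
\begin{equation}\label{eq:radii}
\epsilon_k(\nu_k/r_k)^{2\alpha}=\nu_k^{2\alpha-1}r_k^{2-\gamma-2/\sigma-2\alpha}\le1,
\end{equation}
which is possible by \eqref{eq:gamma}. With these parameters let $v_k(x,t)=r_k^\gamma v(x/r_k,t/r_k^2)$ and $a_k(x,t)=\widehat a(x/r_k,t/r_k^2)$. For a large $k_0$ set
\[
u=u^{(0)}+\sum_{k\ge k_0}v_k,\qquad a=a_0+\sum_{k\ge k_0}a_k .
\]
The $k$th terms are supported in pairwise disjoint sets of measure at most $Cr_k^2$, on which $u^{(0)}=U$.

We have $|a_k|\le C\epsilon_k$ and $|\partial_ta_k|\le C\epsilon_k(\nu_k/r_k)^2$. Hence $a$ is bounded, $a\ge\delta/2$, and by \eqref{eq:radii} $a$ is $\alpha$-H\"older continuous in $t$, uniformly in $x$. Since $|\nabla v_k|\le C\epsilon_k|\nabla U|$, the series for $u$ converges uniformly and in $L^2(0,T;W_0^{1,2}(\Omega))$.

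By \eqref{eq:residual} and the homogeneity of $U$ and $a_0$, the $k$th perturbation adds to the free term a function whose $L^\sigma$-norm is at most $C\epsilon_kr_k^{\gamma-2+2/\sigma}=C2^{-k}$. Thus $u$ is the weak solution of \eqref{eq:main} with $u_0=0$ and some $f\in L^\sigma(Q_T)$. On the other hand, for all large $k$
\[
\|\partial_tv_k\|_{\sigma,Q_T}\ge c\,\epsilon_k\nu_kr_k^{\gamma-2+2/\sigma}=c>0 .
\]
The supports are disjoint, so $u_t\notin L^\sigma(Q_T)$. This proves (ii).\qed

\appendix
\section{Auxiliaries}\label{sec:aux}
We record the standard facts about weak solutions that were used above.

\begin{lemma}\label{le:chain}
Let $I=(t_1,t_2)$. Assume that $y_1,\dots,y_n\in\mathbb W(\Omega\times I)\cap C(\overline I;L^2(\Omega))$ satisfy $\partial_ty_i=\dv X_i+F_i$, with $X_i\in L^{\varphi^*}(\Omega\times I)$ and $F_i\in L^2(\Omega\times I)$. Let $J\in C^2(\R^n)$ have bounded second derivatives, with $J(0)=0$ and $\nabla J(0)=0$. Then
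\[
\int_\Omega J(y)\,dx\,\Big|_{t_1}^{t_2}+\int_{\Omega\times I}\sum_{i,k}J_{ik}(y)\,X_i\cdot\nabla y_k\,dz=\int_{\Omega\times I}\sum_iF_iJ_i(y)\,dz .
\]
\end{lemma}

\begin{proof}
Mollify the equations in $t$ on a compact subinterval of $I$. Since $\varphi$ and $\varphi^*$ are doubling and do not depend on $t$, the mollifications of $y_i$, $X_i$, $F_i$ converge in $\mathbb W$, $L^{\varphi^*}$, $L^2$, respectively. Approximation by smooth functions shows that $y\mapsto J_i(y)$ maps $\mathbb W^n$ into $\mathbb W$. This map is continuous by dominated convergence. We may therefore test the $i$th mollified equation with $J_i$ of the mollified vector $y$, sum over $i$, and pass to the limit. Continuity in $L^2(\Omega)$ allows the subinterval to be expanded to $I$.
\end{proof}

Under \eqref{eq:F}--\eqref{eq:time}, the operator $u\mapsto-\dv\A(z,\nabla u)$ from $\mathbb W(Q_T)$ to its dual is bounded, monotone, hemicontinuous and coercive with respect to the gradient. For $f\in L^2(Q_T)$ and $u_0\in L^2(\Omega)$, a weak solution is obtained by the Galerkin--Minty method \cite[Ch.~2]{Lions69}.

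Let $u$, $\bar u$ be weak solutions with the same initial datum and the free terms $f$, $\bar f$. Apply Lemma \ref{le:chain} to $u-\bar u$, with $J(y)=y^2$ and with smooth convex approximations of $|y|$. This gives
\begin{equation}\label{eq:contraction}
\|u(t)-\bar u(t)\|_{k,\Omega}\le\int_0^t\|f-\bar f\|_{k,\Omega}\,d\tau,\qquad k=1,2 .
\end{equation}
In particular, the weak solution is unique, and the solution with $f\in L^1(Q_T)$ is well defined.

Finally, let $\sigma\ge2$ and apply the lemma to $u$ with $J=\Phi$, $M<\infty$. We have $|\Phi'|^{\sigma/(\sigma-1)}\le C\Phi$ uniformly in $M$. Using the inequalities of Young and Gr\"onwall and letting $M\to\infty$, we obtain
\begin{equation}\label{eq:Lsigma}
\sup_{(0,T)}\|u(t)\|_{\sigma,\Omega}\le C(\sigma,T)\left(\|u_0\|_{\sigma,\Omega}+\|f\|_{\sigma,Q_T}\right).
\end{equation}

\end{document}
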